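\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Circuit partitions]{The Circuit Partition Polynomial is Unimodal\\ Beyond its First Few Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arratia, Bollob\'as and Sorkin conjectured that the number of partitions of an Eulerian graph or digraph into $k$ circuits is unimodal in~$k$. We prove this for every graph and digraph with $m$ edges, with the possible exception of the first $O(\log^{20}m)$ nonzero terms.

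We remove the exception for graphs with polylogarithmically many disjoint short cycles through vertices of bounded degree. Thus the conjecture holds in full for all large $4$-regular graphs in any proper minor-closed class. The shifted interlace polynomial of a large circle graph of bounded clique number is unimodal, as is the Tutte polynomial $T(1+x,1+x)$ of any large planar graph.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $r_k(G)$ count the partitions of a graph or digraph $G$ into $k$ circuits, and let $r(G;x)=\sum_k r_k(G)x^k$. These numbers underlie the interlace polynomial $q$ of Arratia, Bollob\'as and Sorkin. If $H$ is the interlace graph of an Euler circuit of a 2-in, 2-out digraph $D$, then by \cite[Theorem~24]{ABS},
\begin{equation}\label{eq:qr}
r(D;x)=x\,q(H;1+x).
\end{equation}
The graphs $H$ arising in this way are the circle graphs.

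That paper closes with two conjectures on the shape of these polynomials. Conjecture~57 asserts that $q(H;x)$ and $xq(H;1+x)$ have unimodal coefficients for every graph~$H$. Conjecture~58, which we call the \emph{circuit conjecture}, asserts that $r_k(G)$ is unimodal in $k$ for every weakly Eulerian graph or digraph~$G$.

\subsection{Looking backward}
Both halves of Conjecture~57 are false. The first was disproved by Danielsen and Parker~\cite{DP}, and the second recently by Deng and Zhang~\cite{DZ}, who make no claim about circle graphs. A third conjecture of \cite{ABS}, on the largest values of $q(H;1)$, has been proved by Li and Yan~\cite{LY}. This leaves the circuit conjecture.

The Martin polynomial has nonnegative coefficients \cite{Martin,LV}, which makes $r_k$ a mixture of smooth sequences. We know of no earlier result, valid for all graphs, that prevents such a mixture from having many peaks. Related circuit counts have been studied in special settings. For example, Nazarov and Sodin~\cite{NS} bound the variance from below in the planar case, and Chmutov and Pittel~\cite{CP} prove a local limit theorem for random gluings of polygons.

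\subsection{The present paper}
Let $G$ be a connected Eulerian graph or digraph with $m$ edges and arbitrary degrees. Our main result, Theorem~\ref{thm:main}, is that
\[
r_k(G)\ \text{ is unimodal for }\ k\ge B\log^{20}m,
\]
where $B$ is an absolute constant. The range extends to the last nonzero term, and includes terms that are an exponentially small fraction of the total. Theorem~\ref{thm:short} shows that the entire sequence is unimodal if $G$ has polylogarithmically many disjoint cycles of bounded degree sum. Corollary~\ref{cor:classes} applies this to minor-closed classes and to the interlace and Tutte polynomials.

We do not prove the circuit conjecture in full. For a general graph, our results leave open the possibility of a dip among the first polylogarithmically many terms.

Several of our tools are borrowed. Expressing a derivative as a sum of exploration martingales is an idea of Aizenman, Kesten and Newman~\cite{AKN} in percolation; see also Hutchcroft~\cite{Hut}. The covariance formula of Section~\ref{sec:order} and its use for normal approximation follow Chatterjee~\cite{Cha}. The main new step is to carry the exploration argument to \emph{pairs} of circuits, which controls second derivatives (Lemmas \ref{lem:trace} and~\ref{lem:Y}).

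\subsection{Outline}
Section~\ref{sec:part} fixes conventions and shows that log-concavity fails. Section~\ref{sec:switch} reduces the problem to graphs with a binary choice at each vertex. Sections \ref{sec:trace} and~\ref{sec:order} contain the basic estimates. Section~\ref{sec:centre} describes the distribution near its mean, and Section~\ref{sec:main} treats the tails and proves the main theorem. Section~\ref{sec:short} deals with the initial terms when there are many short cycles, and Section~\ref{sec:open} lists what remains.

\section{Circuit partitions}\label{sec:part}

Graphs may have loops and multiple edges. A graph is \emph{weakly Eulerian} if all its degrees are even, and a digraph is if each in-degree equals the corresponding out-degree. Free loops, which have no vertices, are permitted; each counts as a component and as a circuit. In a digraph, degree means total degree and cycles are directed.

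\begin{definition}
A \emph{transition} at a vertex is a perfect matching of the half-edges there, which in a digraph must match incoming to outgoing half-edges. A \emph{circuit partition} is a choice of a transition at every vertex, and $r_k(G)$ counts the choices that produce exactly $k$ circuits.
\end{definition}

\begin{remark}\label{rem:conn}
If $G$ has $c$ components and $m\ge1$ edges, there is a connected $G'$ with the same vertices and degrees such that $r(G;x)=x^{c-1}r(G';x)$.
\end{remark}

\begin{proof}
Discard the free loops. Choose any edge $u_iv_i$ in each other component, and replace these edges by the edges $u_iv_{i+1}$, with indices read cyclically. In every partition, this joins the circuits through the chosen edges into one.
\end{proof}

It is noted in \cite{ABS} that no example was known in which $r$ fails to be log-concave. There is a small one. For a connected plane graph $P$ with directed medial graph $D$, Martin's theorem \cite{Martin} (see \cite[Section~7]{ABS}) states that
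\begin{equation}\label{eq:medial}
r(D;x)=x\,T(P;1+x,1+x).
\end{equation}

\begin{example}\label{ex:notlc}
For $P=K_{2,N}$, the subset expansion of the Tutte polynomial gives
\[
r(D;x)=(x^2-1)(x+2)^N+2^N(x+1)^N.
\]
When $N=7$ the three leading coefficients are $1,14,211$, and $14^2<211$.
\end{example}

\section{Switching systems}\label{sec:switch}

\begin{definition}
A \emph{switching system} is a connected $4$-regular graph on a set $V$ of $n\ge1$ vertices, with two of the three transitions at each vertex labelled $+1$ and~$-1$. A \emph{state} $\om\in\{\pm1\}^V$ determines a circuit partition, whose number of circuits is $X(\om)$.
\end{definition}

Unless we say otherwise, $\om$ is uniformly random. We write
\[
p_k=\PP(X=k),\qquad \mu=\E X,\qquad \sigma^2=\Var X,\qquad L=1+\log(2n+1).
\]
The symbol $\lesssim$ denotes an inequality up to a constant factor, which is absolute until Section~\ref{sec:short}.

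\subsection{Simulating a graph}
A connected 2-in, 2-out digraph is a switching system. Other graphs can be simulated by networks of random swaps, of the kind studied in~\cite{AH}.

\begin{lemma}\label{lem:sim}
Let $G$ be a connected Eulerian graph or digraph, other than a cycle, with $m\ge2$ edges. Put $\varepsilon=(2m)^{-m-1}$.
\begin{itemize}
\item[(i)] There is a switching system with $n\lesssim m^4$ and $X\le m$ for which $(p_k)$ is within total variation distance $\varepsilon$ of $(r_k(G)/r(G;1))$.
\item[(ii)] Suppose the coordinates of $\om$ are allowed to be biased, though still independent. Then any chosen vertices of $G$ can be simulated exactly. One of degree $d$ is replaced by at most $d^2$ vertices, at which each sign has probability at least $1/d$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace each vertex by parallel wires. In a digraph, one wire runs from each in-edge to an out-edge. In a graph, one wire leaves each half-edge, and the far ends of the wires are joined in pairs. In both cases, a uniform permutation of the wires produces a uniform transition.

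A \emph{switch} is a vertex of degree four at which two wires either continue or change places. To permute $w$ wires uniformly, it suffices to permute the first $w-1$ uniformly, and then to apply independent switches that move wire $w$ to a uniform position. This last step is done exactly by switches on the pairs $(j,j-1)$, for $j=w,\dots,2$, which swap with probability $(j-1)/j$. That gives~(ii).

A fair switch averages two entries of the distribution of the position of wire~$w$. Averaging the largest and smallest entries multiplies the squared Euclidean distance from the uniform distribution by at most $1-1/(2w)$. So $O(wm\log m)$ fair switches achieve total variation error $\varepsilon/(2m)$. There are at most $2m$ such steps altogether, and $w\le2m$.

Every circuit contains an edge of $G$, so $X\le m$. Finally, $r(G;1)\le(2m)^m$, so
\begin{equation}\label{eq:gap}
1/r(G;1)\ge4\varepsilon\qquad\text{and}\qquad p_1\ge3\varepsilon.
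\end{equation}
In particular, the graph we have constructed is connected.
\end{proof}

\subsection{Flipping a vertex}
Let $\om^v$ be $\om$ with the sign at $v$ reversed. Call $v$ \emph{shared} in $\om$ if it lies on two different circuits, and let $\eta_v$ be the indicator of this event.

\begin{lemma}\label{lem:flip}
If $v$ is shared in $\om$, flipping it merges its two circuits and leaves the others unchanged. If $v$ is shared in neither $\om$ nor $\om^v$, the circuits of these states have the same edge sets. In particular, $X-\eta_v$ does not depend on~$\om_v$.
\end{lemma}

\begin{proof}
The transitions away from $v$ join its four half-edges by two trails. One of the three transitions at $v$ closes each trail on itself, and the other two join the trails into one circuit.
\end{proof}

The next lemma is the nonnegativity of the Martin polynomial, in the form we need.

\begin{lemma}\label{lem:mix}
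There is a random integer $K\ge0$ such that $\E x^{X-1}=\E\bigl(\frac{1+x}2\bigr)^K$. Consequently the support of $X$ is an interval beginning at $1$, and $\sigma^2\ge(\mu-1)/2$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $\sum_\om x^{X(\om)-1}$ is a nonnegative combination of powers of $1+x$. The base case is a single free loop. Resolve a vertex $v$ in each of its two allowed ways. If both results are connected, add their polynomials.

Otherwise one result has two components, and $v$ is shared in every state using that transition. By Lemma~\ref{lem:flip}, our polynomial is $1+x$ times that of the other result. The other result is connected: by induction each of the two components has a state with one circuit, and flipping $v$ merges these circuits. This completes the induction.

Thus $X-1$ has the law of a binomial variable with parameters $K$ and $\frac12$, and $\sigma^2\ge\E K/4=(\mu-1)/2$.
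\end{proof}

Call $k$ a \emph{valley} if $p_k>0$ and $p_{k-1}\ge p_k\le p_{k+1}$. Our aim is to exclude valleys. We first observe that the sequence cannot fall quickly near one.

\begin{lemma}\label{lem:flat}
If $k\ge4$ is a valley and $|i|\le\sqrt k$, then $p_{k+i}\ge(1-i^2/k)\,p_k$.
\end{lemma}

\begin{proof}
For $j$ in the support of $X$, put
\[
\kappa_j=j+j\,\frac{p_{j+1}}{p_j}
=1+\frac{\E\bigl[K\binom K{j-1}2^{-K}\bigr]}{\E\bigl[\binom K{j-1}2^{-K}\bigr]}.
\]
Passing from $j$ to $j+1$ multiplies the weights in this average by a nondecreasing function of $K$, so $\kappa_j$ is nondecreasing. At a valley, $\kappa_{k-1}\le2k-2$ and $\kappa_k\ge2k$. Hence for $0\le t\le\sqrt k-1$,
\[
\frac{p_{k+t+1}}{p_{k+t}}\ge\frac{k-t}{k+t}\ge1-\frac{2t}k,
\qquad
\frac{p_{k-t-1}}{p_{k-t}}\ge\frac{k-1-t}{k-1+t}\ge1-\frac{2t}k .
\]
Multiply these inequalities for $0\le t<|i|$.
\end{proof}

\section{Tracing circuits}\label{sec:trace}

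For $R\subseteq V$, let $\E_R$ denote the average over the coordinates in $R$, with the others held fixed. Define $\Var_R$ and $\Cov_R$ accordingly, and put $\|F\|_{R,s}=(\E_R|F|^s)^{1/s}$. We omit $R$ when $R=V$. Let $\partial_RF$ be the vector supported on $R$ with entries
\[
(\partial_RF)_v=\E_R[\om_vF].
\]
It depends only on the coordinates outside~$R$.

For $h\in\mathbb R^V$ with Euclidean norm $|h|$, and $U\subseteq V$, write $h[U]=\sum_{v\in U}h_v\om_v$. In set operations, a circuit stands for its set of vertices. Put
\[
Y_h=\sum_vh_v\om_v\eta_v,\qquad \Gamma_h=\sum_{\{C,C'\}}h[C\cap C']^2,
\]
where the second sum is over unordered pairs of distinct circuits of~$\om$.

Let $\nabla f(x)=f(x)-f(x-1)$. By Lemma~\ref{lem:flip}, $f(X)-\eta_v\nabla f(X)$ does not depend on~$\om_v$. So for every $h$ supported on $R$,
\begin{equation}\label{eq:grad}
\langle h,\partial_Rf(X)\rangle=\E_R\bigl[Y_h\nabla f(X)\bigr].
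\end{equation}
Here, and in all statements about $\E_R$, the vector $h$ may depend on the coordinates outside~$R$.

\begin{lemma}\label{lem:trace}
Let $h$ be a unit vector supported on~$R$. Then
\begin{itemize}
\item[(i)] $\E_R\bigl[\one_{X\le k}\exp(Y_h^2/144)\bigr]\le e^{kL}$ for every $k\ge1$;
\item[(ii)] $\E_R\sum_Ch[C]^2\lesssim L$;
\item[(iii)] $\|\Gamma_h\|_{R,s}\lesssim sL^2$ for every $s\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
For a set $M$ of edges, let $V_M$ be the set of vertices on circuits that contain an edge of~$M$. Fix $M\subseteq M'$. Trace the circuits through $M$, and then those through $M'$, revealing each $\om_v$ when $v$ is first reached. The vertices revealed in the second phase form $U=V_{M'}\setminus V_M$. Each newly revealed sign in $R$ is fair, and $\cosh y\le e^{y^2/2}$, so for all real $\theta$,
\begin{equation}\label{eq:mart}
\E_R\exp\Bigl(\theta h[U]-\tfrac12\theta^2\sum_{v\in U}h_v^2\Bigr)\le1.
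\end{equation}

(i) In particular, $\E_R\exp(\theta h[V_M])\le e^{\theta^2/2}$ for each fixed~$M$. Averaging over a centred Gaussian $\theta$ of variance $\frac12$ gives $\E_R\exp(h[V_M]^2/4)\le\sqrt2$.

Now fix a state with $X\le k$, and colour its circuits red or blue independently and uniformly. The vertex sets $U_1$ and $U_2$ of the two colours satisfy
\[
h[U_1]+h[U_2]-h[V]=h[U_1\cap U_2].
\]
The right side has mean $Y_h/2$ over the colourings. Each of $U_1$, $U_2$ and $V$ is of the form $V_M$ with $|M|\le k$. Hence $|Y_h|\le6\max_{|M|\le k}|h[V_M]|$. There are at most $(2n+1)^k$ such sets $M$, and (i) follows.

(ii) Fix~$M$. For an edge $e$, let $U_e=V_{M\cup\{e\}}\setminus V_M$, and put
\[
Z_{M,e}=\frac{h[U_e]^2}{1/n+\sum_{v\in U_e}h_v^2},\qquad Z_M=\max_eZ_{M,e}.
\]
We use the method of mixtures (see~\cite{PKL}). Averaging \eqref{eq:mart} over a centred Gaussian $\theta$ of variance $n$ gives
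\[
\E_R\Bigl[\Bigl(1+n\sum_{v\in U_e}h_v^2\Bigr)^{-1/2}\exp(Z_{M,e}/2)\Bigr]\le1.
\]
Thus $\E_R\exp(Z_M/2)\le2n\sqrt{n+1}\le e^{2L}$, and $\|Z_M\|_{R,s}\lesssim L+s\lesssim sL$. There are at most $2n$ circuits, and each vertex lies on at most two. Therefore
\begin{equation}\label{eq:ZM}
\sum_Ch[C\setminus V_M]^2\le Z_M\sum_C\Bigl(\frac1n+\sum_{v\in C}h_v^2\Bigr)\le4Z_M.
\end{equation}
Taking $M=\emptyset$ proves~(ii).

(iii) For $1\le j\le\log_2(8n)$, let $M_j$ contain each edge independently with probability $2^{-j}$, and let $\mathbf E$ denote the average over~$M_j$. Fix~$\om$. Distinct circuits are edge-disjoint, so they meet $M_j$ independently, with probabilities $\beta_j(C)$, say. If $C$ misses $M_j$, then
\[
h[C\setminus V_{M_j}]=h[C]-\sum_{C'\ne C}\one_{C'\text{ meets }M_j}\;h[C\cap C'].
\]
Bounding a second moment below by a variance, we obtain
\[
\mathbf E\,h[C\setminus V_{M_j}]^2\ge
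\sum_{C'\ne C}(1-\beta_j(C))\,\beta_j(C')\,(1-\beta_j(C'))\;h[C\cap C']^2 .
\]
Suppose $C'$ has $l$ edges and $C$ has at most~$l$. For the $j$ with $\frac14<2^{-j}l\le\frac12$, we have $\beta_j(C)\le\frac12$ and $\frac15\le\beta_j(C')\le\frac12$. So summing over $C$ and $j$ and using \eqref{eq:ZM} gives $\Gamma_h\lesssim\sum_j\mathbf E\,Z_{M_j}$. There are $O(L)$ values of $j$, and (iii) follows from Minkowski's inequality.
\end{proof}

\section{Revealing the vertices in random order}\label{sec:order}

This section concerns arbitrary functions on the cube. For nonempty $R\subseteq V$, put
\[
\rho(R)=\frac1{|R|\binom n{|R|}},\qquad\text{so that}\qquad
\sum_R\rho(R)=\sum_{j=1}^n\frac1j\le L.
\]

\begin{lemma}\label{lem:order}
Let $F$ and $F'$ be real functions of~$\om$.
\begin{itemize}
\item[(i)] $\Cov(F,F')=\sum_R\rho(R)\,\E\langle\partial_RF,\partial_RF'\rangle$.
\item[(ii)] For $s\ge2$, \ $\|F-\E F\|_s\le\sqrt s\,L\max_R\bigl\||\partial_RF|\bigr\|_s$.
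\item[(iii)] With $u^R=\partial_R\bigl((F-\E_RF)^2\bigr)$, every state satisfies
\[
\sum_R\rho(R)|\partial_RF|^2=\Var F+\sum_R\rho(R)\,u^R[R].
\]
\item[(iv)] Let $\cA$ be an event of probability $\alpha>0$. Put $\alpha_R=\E_R\one_\cA$ and $a^R=\partial_R\one_\cA/\alpha_R$, with $a^R=0$ if $\alpha_R=0$. Then $\alpha_R\le\exp(-|a^R|^2/2)$, and
\[
\alpha\log(1/\alpha)\le\sum_R\rho(R)\,\E\langle a^R,\partial_R\one_\cA\rangle.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Reveal the coordinates in an order $v_1,\dots,v_n$, and let $R_t=\{v_t,\dots,v_n\}$. If the order is uniformly random, a given pair $(R,v)$ with $v\in R$ occurs as some $(R_t,v_t)$ with probability~$\rho(R)$.

(i) The martingale $\E_{R_t}F$ has increments $\om_{v_t}(\partial_{R_t}F)_{v_t}$. Use the orthogonality of increments, and average over the order.

(ii) Let $s'$ be the conjugate exponent. Khintchine's inequality $\|b[R]\|_{R,s}\le\sqrt s\,|b|$ gives $|\partial_RF'|\le\sqrt s\,\|F'\|_{R,s'}$. Apply H\"older's inequality to each term of (i), and take the supremum over $\|F'\|_{s'}\le1$.

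(iii) Computing $\E_{R_{t+1}}(F-\E_{R_t}F)^2$ in two ways gives
\[
\Var_{R_{t+1}}F+(\partial_{R_t}F)_{v_t}^2=\Var_{R_t}F+\om_{v_t}u^{R_t}_{v_t}.
\]
Sum over $t$ and average over the order.

(iv) Given $\cA$ and the coordinates outside $R$, the variable $a^R[R]$ has mean $|a^R|^2$, and its exponential has mean at most $\exp(|a^R|^2/2)/\alpha_R$. Jensen's inequality gives the first claim.

A sign of mean $y$ has relative entropy at most $y^2$ with respect to a fair sign. The chain rule for relative entropy, averaged over the order, therefore gives
\[
\log(1/\alpha)\le\sum_R\rho(R)\,\E\bigl[|a^R|^2\bigm|\cA\bigr].
\]
Multiply by $\alpha$, and note that $\E[\one_\cA|a^R|^2]=\E\langle a^R,\partial_R\one_\cA\rangle$.
\end{proof}

\section{The number of circuits near its mean}\label{sec:centre}

Write $h^R=\partial_RX$. By \eqref{eq:grad}, $|h^R|^2=\E_RY_{h^R}$.

\begin{lemma}\label{lem:var}
Every switching system has $\sigma^2\lesssim L^2\mu$.
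\end{lemma}

\begin{proof}
For $h$ supported on $R$, we have $Y_h=\sum_Ch[C]-h[V]$ and $\E_Rh[V]=0$. By Cauchy--Schwarz and Lemma~\ref{lem:trace}(ii), $\E_RY_h\lesssim|h|\sqrt{L\,\E_RX}$. Taking $h=h^R$ gives $|h^R|^2\lesssim L\,\E_RX$. Now apply Lemma~\ref{lem:order}(i).
\end{proof}

The next lemma is the heart of the proof. It says that the fluctuations of $Y_h$ are small, however many circuits there are.

\begin{lemma}\label{lem:Y}
If $h$ is supported on $R$ and $s\ge2$, then
\[
\|Y_h-\E_RY_h\|_{R,s}\lesssim sL^3|h|.
\]
\end{lemma}

\begin{proof}
If $w$ is shared by $C_w$ and $C'_w$, then flipping $w$ removes exactly $C_w\cap C'_w$ from the set of shared vertices. If $w$ is shared in neither $\om$ nor $\om^w$, flipping it leaves that set unchanged. Hence $Y_h-\eta_w\,h[C_w\cap C'_w]$ does not depend on~$\om_w$. For $S\subseteq R$ and a unit vector $b$ supported on $S$, it follows that
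\[
\langle b,\partial_SY_h\rangle
=\E_S\sum_{\{C,C'\}}b[C\cap C']\,h[C\cap C']
\le(\E_S\Gamma_b)^{1/2}(\E_S\Gamma_h)^{1/2}.
\]
By Lemma~\ref{lem:trace}(iii), applied to $b$ and $S$, we get $|\partial_SY_h|\lesssim L(\E_S\Gamma_h)^{1/2}$. Applying it to $h$ and $R$, we get
\[
\bigl\||\partial_SY_h|\bigr\|_{R,s}\lesssim L\,\|\Gamma_h\|_{R,s/2}^{1/2}\lesssim\sqrt s\,L^2|h|.
\]
Lemma~\ref{lem:order}(ii), on the cube $\{\pm1\}^R$, completes the proof.
\end{proof}

Now define the random variable
\[
\tau=\sum_R\rho(R)\,Y_{h^R}.
\]
By Lemma~\ref{lem:order}(i) and \eqref{eq:grad}, every function $f$ satisfies
\begin{equation}\label{eq:stein}
\E\bigl[(X-\mu)f(X)\bigr]=\E\bigl[\tau\,\nabla f(X)\bigr].
\end{equation}
We show that $\tau$ is nearly constant.

\begin{lemma}\label{lem:tau}
For every even integer $s\ge2$,
\[
\|\tau-\sigma^2\|_s\lesssim sL^4\|X-\mu\|_s
\qquad\text{and}\qquad
\|X-\mu\|_s\lesssim\sqrt s\,\sigma+s^2L^4.
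\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:order}(iii) with $F=X$,
\begin{equation}\label{eq:split}
\tau-\sigma^2=\sum_R\rho(R)\Bigl(Y_{h^R}-\E_RY_{h^R}+u^R[R]\Bigr).
\end{equation}
Put $\sigma_R^2=\Var_RX$. Bessel's inequality gives $|h^R|\le\sigma_R$. For a unit vector $b$ supported on $R$, \eqref{eq:grad} and Lemma~\ref{lem:Y} give
\[
\langle b,u^R\rangle=\E_R\bigl[Y_b\,(2(X-\E_RX)-1)\bigr]
=2\Cov_R(X,Y_b)-\langle b,h^R\rangle\lesssim L^3\sigma_R.
\]
So $|u^R|\lesssim L^3\sigma_R$. By Lemma~\ref{lem:Y} and Khintchine's inequality, the bracket in \eqref{eq:split} has $\|\cdot\|_{R,s}$-norm $O(sL^3\sigma_R)$. Since $\|\sigma_R\|_s\le\|X-\mu\|_s$, the first inequality follows.

Let $y=\|X-\mu\|_s$, and take $f(x)=(x-\mu)^{s-1}$ in \eqref{eq:stein}. H\"older's inequality gives $y^s\le s\|\tau\|_s(y+1)^{s-2}$. We may assume $y\ge s$, and then
\[
y^2\le es\|\tau\|_s\lesssim s\sigma^2+s^2L^4y.
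\]
This gives the second inequality.
\end{proof}

The lemma yields a local limit theorem fine enough to detect concavity. Let $g$ be the standard normal density.

\begin{proposition}\label{prop:local}
If $\sigma/L^6$ exceeds a suitable absolute constant, then for every integer $k$, with $z=(k-\mu)/\sigma$,
\begin{align*}
\sigma p_k&=g(z)+O(L^6/\sigma),\\
\sigma^3(p_{k+1}-2p_k+p_{k-1})&=g''(z)+O(L^9/\sigma).
\end{align*}
\end{proposition}

\begin{proof}
Let $\varphi(t)=\E e^{it(X-\mu)}$ for $|t|\le\pi$. By \eqref{eq:stein} and Lemma~\ref{lem:tau} with $s=2$,
\[
\varphi'(t)=i(1-e^{-it})\,\E\bigl[\tau e^{it(X-\mu)}\bigr]
=-\sigma^2t\,\varphi(t)+O(\sigma^2t^2+L^4\sigma|t|).
\]
Integrating with the factor $e^{\sigma^2t^2/2}$ gives
\begin{equation}\label{eq:small}
\varphi(t)=e^{-\sigma^2t^2/2}+O(|t|+L^4/\sigma).
\end{equation}

Put $t_0=11\sqrt{L/\mu}$. By Lemma~\ref{lem:var}, $\mu/L^{10}$ is large, so $t_0$ is small. Lemmas \ref{lem:mix} and~\ref{lem:var} give $50L\le\sigma^2t_0^2\lesssim L^3$. In particular, the error in \eqref{eq:small} is $O(L^4/\sigma)$ for $|t|\le t_0$.

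Take an even $s$ between $10L$ and~$12L$. Lemma~\ref{lem:tau} gives $\|X-\mu\|_s\lesssim L^{3/2}\sqrt\mu+L^6$, so this norm is at most $\mu/(2e)$. Hence $\PP(X<\mu/2)\le e^{-10L}$. Let $x_0=2\cos(t_0/2)-1$, so that $0<x_0\le e^{-t_0^2/5}$. For $t_0\le|t|\le\pi$, Lemma~\ref{lem:mix} gives
\[
|\varphi(t)|\le\E\cos^K(t_0/2)=\E x_0^{X-1}\le x_0^{\mu/2-1}+e^{-10L}\lesssim e^{-10L}.
\]

Now use the inversion formula $p_k=\frac1{2\pi}\int_{-\pi}^\pi e^{-it(k-\mu)}\varphi(t)\,dt$. For the second difference there is an extra factor $2\cos t-2=-t^2+O(t^4)$. Since $\sigma\le2n\le e^L$, the range $|t|>t_0$ is negligible, both for $\varphi$ and for the Gaussian. The range $|t|\le t_0$ contributes errors $O(\sigma t_0\cdot L^4/\sigma)$ and $O((\sigma t_0)^3\cdot L^4/\sigma)$ to the two formulas, as required.
\end{proof}

\section{Unimodality}\label{sec:main}

\begin{theorem}[Unimodality beyond the first terms]\label{thm:main}
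There is an absolute constant $B$ with the following property. Let $G$ be a weakly Eulerian graph or digraph with $m\ge2$ edges and $c$ components.
\begin{itemize}
\item[(i)] The sequence $r_k(G)$, $k\ge c+B\log^{20}m$, is unimodal.
\item[(ii)] If the mean number of circuits in a circuit partition of $G$ is at least $c+B\log^{20}m$, then the sequence $r_k(G)$, $k\ge c+B\log^2m$, is unimodal.
\end{itemize}
\end{theorem}

The estimates of Section~\ref{sec:centre} say nothing about very small terms. For these we use an isoperimetric inequality.

\begin{lemma}\label{lem:iso}
Let $k\ge2$ and $p_k=e^{-J}>0$. If $\alpha$ is either $\PP(X\ge k)$ or $\PP(X<k)$, then
\[
\alpha\log(1/\alpha)\le17L\,p_k\sqrt{(J+L)(J+kL)}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:order}(iv) to the event $\cA$ in question. By \eqref{eq:grad},
\begin{equation}\label{eq:iso}
\alpha\log(1/\alpha)\le\sum_R\rho(R)\,p_k\,\E\bigl[|Y_{a^R}|\bigm|X=k\bigr].
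\end{equation}
Fix $R$, and write $a^R=|a^R|\,b$, where $b$ is a unit vector supported on $R$ and determined by the coordinates outside~$R$. By Lemma~\ref{lem:trace}(i) and Jensen's inequality,
\[
\E[Y_b^2\mid X=k]\le144(J+kL).
\]

Let $\cB$ be the event that $X=k$ and some vertex of $R$ is shared. If $X=k$ and $\cB$ fails, then $Y_b=0$. A state in $\cB$ either lies in $\cA$ or enters $\cA$ after one flip in $R$, so $\E_R\one_\cB\le n\alpha_R$. Since $\alpha_R\le\exp(-|a^R|^2/2)$, we get $\E[\one_\cB\exp(|a^R|^2/2)]\le n$. Jensen's inequality now gives
\[
\E\bigl[\one_\cB|a^R|^2\bigm|X=k\bigr]\le2\log(1+n/p_k)\le2(J+L).
\]
Apply Cauchy--Schwarz to each term of \eqref{eq:iso}.
\end{proof}

\begin{proposition}\label{prop:valley}
There is an absolute constant $A$ such that no switching system has a valley $k$ with $k\ge AL^2$ and $\max(k,\mu)\ge AL^{20}$.
\end{proposition}

\begin{proof}
Suppose that $k$ is such a valley. We take $A$ large; none of the implied constants depends on it. We show in turn that $p_k$ is not very small, that $k$ is comparable to $\mu$, and that $k$ lies where the sequence is strictly concave.

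\emph{First, $J=\log(1/p_k)$ is $O(L^3)$.} We may assume $J\ge2L$. By Lemma~\ref{lem:flat}, both $\PP(X\ge k)$ and $\PP(X<k)$ are $\gtrsim\sqrt k\,p_k$. Let $\alpha\le\frac12$ be the smaller of the two. If $\alpha\le\sqrt{p_k}$, then $\log(1/\alpha)\ge J/2$. Otherwise $\alpha/p_k\ge e^{J/2}\ge\sqrt k\,J/4$, because $k\le e^L$. In either case,
\[
\alpha\log(1/\alpha)\gtrsim\sqrt k\,J\,p_k.
\]
Lemma~\ref{lem:iso} now gives $kJ\lesssim L^2J+kL^3$. Since $k\ge AL^2$, it follows that $J\lesssim L^3$.

\emph{Second, $k/2\le\mu\le2k$.} Choose an even $s$ with $J+1\le s\lesssim L^3$. As $p_k\ge e^{-s}$, Lemmas \ref{lem:var} and~\ref{lem:tau} give
\[
|k-\mu|\le e\|X-\mu\|_s\lesssim L^{3/2}\sigma+L^{10}\lesssim L^{5/2}\sqrt\mu+L^{10}.
\]
So $|k-\mu|\le\frac12\max(k,\mu)$, as claimed. Consequently
\[
\sqrt A\,L^{10}\lesssim\sqrt k\lesssim\sigma\lesssim L\sqrt k.
\]
Put $\delta=L^9/\sigma$. Then $\delta\lesssim A^{-1/2}$ and $\delta k\ge1$, and Lemma~\ref{lem:tau} gives
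\[
\|\tau-\sigma^2\|_s\lesssim L^{17/2}\sigma\le\delta\sigma^2.
\]

\emph{Third, $|k-\mu|\le\sigma/2$.} Let $i=\lceil\sqrt{\delta k}\,\rceil$. For $|j-k|\le i$, Lemma~\ref{lem:flat} gives
\begin{equation}\label{eq:near}
p_j\ge(1-4\delta)p_k\ge p_k/2\ge e^{-s}.
\end{equation}
For these $j$, H\"older's inequality gives $\E[\tau\mid X=j]=(1+O(\delta))\sigma^2$. Taking $f(x)=\one_{x\ge j}$ in \eqref{eq:stein}, we find
\[
Q_j:=\sum_{l\ge j}(l-\mu)p_l=\E[\tau\one_{X=j}]=(1+O(\delta))\,\sigma^2p_j.
\]
Let $j=k+i$ if $k\ge\mu$, and $j=k-i$ otherwise. The last formula and \eqref{eq:near} give $Q_k-Q_j\lesssim\delta\sigma^2p_k$. On the other hand, the definition of $Q_j$ and \eqref{eq:near} give $Q_k-Q_j\ge i|k-\mu|p_k/2$. Hence
\[
\frac{|k-\mu|}\sigma\lesssim\frac{\delta\sigma}i\le\Bigl(\frac{L^9\sigma}k\Bigr)^{1/2}
\lesssim\Bigl(\frac{L^{10}}{\sqrt k}\Bigr)^{1/2}\lesssim A^{-1/4}.
\]

Finally, $g''(z)\le-\frac14$ for $|z|\le\frac12$. As $\delta$ is small, Proposition~\ref{prop:local} gives $p_{k+1}-2p_k+p_{k-1}<0$. This is impossible at a valley.
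\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Remark~\ref{rem:conn} we may assume that $G$ is connected, and the case of a cycle is trivial. Take the switching system of Lemma~\ref{lem:sim}(i). It has $L\lesssim\log m$, and its mean $\mu$ is within $1$ of the mean for~$G$.

If unimodality fails in the stated range, that range contains indices $i<j<l$ with $r_i>r_j<r_l$. These counts are integers, so \eqref{eq:gap} implies $p_i>p_j<p_l$. An index $k$ minimizing $p_k$ on $[i,l]$ lies strictly between $i$ and $l$, and $p_k>0$ by Lemma~\ref{lem:mix}. So $k$ is a valley. For large $B$ this contradicts Proposition~\ref{prop:valley}, in both case (i) and case~(ii).
\end{proof}

\section{Graphs with many short cycles}\label{sec:short}

We now turn to the initial terms.

\begin{theorem}[Full unimodality]\label{thm:short}
For every $\ell$ there is a constant $B_\ell$ with the following property. Let $G$ be a weakly Eulerian graph or digraph with $m\ge2$ edges. Suppose that $G$ has at least $B_\ell(\log 2m)^{B_\ell}$ vertex-disjoint cycles, none of them a whole component, and that the degrees in $G$ of the vertices of each cycle sum to at most~$\ell$. Then the entire sequence $r_k(G)$ is unimodal.
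\end{theorem}

The proof rests on the following lemma, in which the signs may be biased. Its proof uses transpositions on interlaced pairs, the operation behind the pivot of~\cite{ABS}.

\begin{lemma}\label{lem:short}
Consider a switching system with independent signs, each value having probability at least $\gamma>0$. Suppose there are $N$ vertex-disjoint circuits, each with at most $\ell$ vertices and each occurring in some state. If $k\ge1$ and $p_{k+1}\le2\PP(X\le k)$, then $N\le A(kL)^A$, where $A$ depends only on $\ell$ and~$\gamma$.
\end{lemma}

\begin{proof}
Implied constants may depend on $\ell$ and~$\gamma$. Call $v$ \emph{splitting} in $\om$ if it is shared in~$\om^v$. In that case, let $d_v(\om)$ count the vertices common to its two circuits in $\om^v$, including $v$ itself. Put
\[
\Lambda(\om)=\sum_{v\text{ splitting}}\frac1{d_v(\om)}.
\]
Assign the term for $v$ to the state~$\om^v$. Each intersecting pair of circuits of a state then receives total weight~$1$. Hence
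\[
\E[\Lambda\one_{X=j}]\le\gamma^{-1}\binom{j+1}2p_{j+1}.
\]
Let $\nu$ be the law of $\om$ given $X\le k$. Summing over $j\le k$ shows that the $\nu$-mean of $\Lambda$ is at most $\lambda=3k^2/\gamma$.

\emph{Trying to create a circuit.} Fix one of the given circuits, with vertex set $S=\{v_1,\dots,v_t\}$. It is present whenever the signs on $S$ take certain required values. Call a state \emph{good for $S$} if this circuit is present, or if some $v\in S$ is splitting with $d_v\le2\ell$.

Start from a state with law $\nu$. At step $j=1,\dots,t$, let $v=v_j$ and follow the first rule that applies. The thresholds $\lambda_j\ge1$ are specified below.
\begin{enumerate}
\item If $\Lambda>\lambda_j$, stop and fail.
\item If $v$ has the required sign, do nothing.
\item If $v$ is not splitting, flip it.
\item If $d_v\le2\ell$, stop.
\item Flip~$v$. Then flip a uniformly random vertex $w\notin S$ common to the two new circuits.
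\end{enumerate}
In rule (5) there are at least $d_v/2$ choices for~$w$. The number of circuits never increases, and unless the procedure fails, it ends in a state good for~$S$.

We find numbers $D_j$ such that the probability of completing $j$ steps and being at $\om$ is at most $D_j\nu(\om)$. Take $D_0=1$ and $\lambda_j=2\ell\lambda D_{j-1}$. By Markov's inequality, each step fails with probability at most $1/(2\ell)$.

\emph{Counting predecessors.} Fix a state $\om$ reached after step~$j$. Let $W$ be the set of $w$ for which rule (5) can take $\om^{vw}$ to $\om$ at this step. For $w\in W$, the state $\om^w$ has two circuits that both contain $v$ and~$w$. So $w$ is splitting in $\om$, and
\[
d_w:=d_w(\om)=d_v(\om^{vw}),\qquad \Lambda(\om^{vw})\le\lambda_j.
\]
The probability of arriving at $\om$ is therefore at most
\begin{equation}\label{eq:pred}
D_{j-1}\,\nu(\om)\Bigl(1+\gamma^{-1}+2\gamma^{-2}\sum_{w\in W}\frac1{d_w}\Bigr).
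\end{equation}

List $W$ in nondecreasing order of $d_w$, and let $w$ be its $i$th member. We claim that $i\le(2\lambda_j+1)d_w$. In $\om$, a single circuit passes twice through $v$ and twice through each member of $W$, and each member is interlaced with~$v$. At least $i-d_w$ of the first $i$ members are distinct from $w$ and not interlaced with it. Let $w'$ be one of them.

Flipping $w$ and $w'$ cuts this circuit into three: an end circuit $C$ cut off by $w$, an end circuit $C'$ cut off by $w'$, and a middle circuit~$C''$. Since $v$ is interlaced with both $w$ and $w'$, it lies on $C$ and on~$C'$. Flipping $v$ as well merges these two circuits. Thus $w'$ is shared in $\om^{vww'}$, so it is splitting in $\om^{vw}$, and
\[
d_{w'}(\om^{vw})=|C''\cap(C\cup C')|\le d_w+d_{w'}\le2d_w.
\]
Hence $(i-d_w)/(2d_w)\le\Lambda(\om^{vw})\le\lambda_j$, which proves the claim.

It follows that $\sum_{w\in W}1/d_w\le(2\lambda_j+1)L$. By \eqref{eq:pred}, we may take $D_j$ to be a constant multiple of $k^2LD_{j-1}^2$. As $t\le\ell$, every $D_j$ is at most $(kL)^{O(1)}$.

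\emph{Conclusion.} The procedure ends in a good state with probability at least~$\frac12$. So the states good for $S$ have $\nu$-measure at least $1/(2\sum_jD_j)\ge(kL)^{-O(1)}$. The $N$ sets $S$ are disjoint, so a state is good for at most $X+2\ell\Lambda$ of them. Taking $\nu$-means gives $N(kL)^{-O(1)}\le k+2\ell\lambda$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Every component other than a free loop has an edge on none of the given cycles. Using such edges in Remark~\ref{rem:conn}, we may assume that $G$ is connected.

Apply Lemma~\ref{lem:sim}, simulating the vertices of the cycles exactly. The cycles yield vertex-disjoint circuits of the system, each with at most $\ell^2$ vertices and each occurring in some state. Every sign has probability at least $1/\ell$, and $L\lesssim\log m$.

Suppose that $r_{k+1}\le r_k$ for some $k$ with $1\le k\le1+B\log^{20}m$. By \eqref{eq:gap},
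\[
p_{k+1}\le p_k+2\varepsilon\le2\PP(X\le k).
\]
This contradicts Lemma~\ref{lem:short} if $B_\ell$ is large enough. So $r_k$ increases until $k$ reaches the range of Theorem~\ref{thm:main}(i), and it is unimodal from there on.
\end{proof}

\begin{corollary}\label{cor:classes}
Fix $\beta>0$ and integers $\Delta$ and~$t$. The following polynomials have unimodal coefficients, provided that $m$ or $n$ is sufficiently large.
\begin{itemize}
\item[(i)] $r(G;x)$, where $G$ is a weakly Eulerian graph or digraph with $m$ edges, no free loops, degrees between $4$ and $\Delta$, and a partition into at least $\beta m$ circuits.
\item[(ii)] $r(G;x)$, where $G$ is an undirected weakly Eulerian graph of order $n$, with degrees between $4$ and $\Delta$ and no $K_t$ minor.
\item[(iii)] $xq(H;1+x)$, where $H$ is a circle graph of order $n$ with independence number at least $\beta n$, or with clique number at most~$t$.
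\item[(iv)] $T(P;1+x,1+x)$, where $P$ is any planar graph with $m$ edges.
\end{itemize}
\end{corollary}

\begin{proof}
(i) At least $\beta m/2$ circuits of the partition have length at most $2/\beta$. Each contains a cycle, and meets a bounded number of the others. So there are linearly many vertex-disjoint cycles of bounded length, and Theorem~\ref{thm:short} applies.

(ii) By \cite{AST}, a graph of order $n$ with no $K_t$ minor has $O_t(\sqrt n)$ vertices whose removal leaves components of order at most $2n/3$. Applying this repeatedly, we can delete at most $n/2$ edges of $G$ and leave components of bounded order. At least $3n/2$ edges remain, and fewer than $n$ of them lie in tree components. So linearly many components contain a cycle, and Theorem~\ref{thm:short} applies again.

(iii) The degree of $q(H;x)$ is at least the independence number of $H$ \cite[Remark~19]{ABS}, so the first case follows from \eqref{eq:qr} and~(i). The second reduces to the first, because circle graphs of bounded clique number have bounded chromatic number~\cite{Gy}.

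(iv) Gluing the components of $P$ at a vertex does not change $T$, so we may assume that $P$ is connected. The degree of $T(P;1+x,1+x)$ is at least the larger of the rank and nullity of $P$, and hence at least $m/2$. Apply \eqref{eq:medial} and~(i).
\end{proof}

\section{Open problems}\label{sec:open}

The circuit conjecture now concerns only the first polylogarithmically many terms, and two cases remain.

In the first, the mean number of circuits is large but there are few short cycles. By Theorem~\ref{thm:main}(ii), it would be enough to show that the first $O(\log^2m)$ nonzero terms increase. The exponent in Lemma~\ref{lem:short} grows too quickly with $\ell$ to give this.

In the second, the mean is itself polylogarithmic, and the powers of $L$ in our estimates overwhelm it. We have made no attempt to optimize them. Can they be removed altogether? A first question is whether $\sigma^2=O(\mu)$ holds for all switching systems. An absolute constant in place of $B\log^{20}m$ in Theorem~\ref{thm:main} would leave only boundedly many terms to consider. By Example~\ref{ex:notlc}, the full conjecture cannot be obtained by proving log-concavity.

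\end{document}
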